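\documentclass[pra,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\id{{\mathbb I}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\tr{\operatorname{tr}}
\def\bra#1{\langle#1|}
\def\ket#1{|#1\rangle}
\def\proj#1{\ket{#1}\!\bra{#1}}
\newtheorem{theo}{Theorem}
\newtheorem{defin}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{Optimal Heat Vision with and without Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a finite set of repeated von Neumann measurements can raise the entropy of a quantum system. If one of $s$ measurements with $d$ outcomes is drawn uniformly at each round, with $(s,d)\neq(2,2)$, no system gains more entropy in $N$ rounds than $N(1-1/s-1/d)\ln[(s-1)(d-1)]+\frac12\ln N+O(1)$. A particle in a plane, subject to modular angular momentum measurements in squeezed frames, reaches this value from every pure state. Three dichotomic measurements, or two with three outcomes, already make its purity decay exponentially. We then let an adversary choose each new measurement in view of the previous outcomes. Such feedback can switch off Heat Vision in some systems, but not in this one. For $d\geq3$, every strategy produces entropy at a rate of at least $(1-2/d)\ln(d-1)$, no system can guarantee more, and the energy grows exponentially along almost every trajectory.
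\end{abstract}

\maketitle

A classical system can, in principle, be watched forever without getting any warmer. The same holds for a quantum system as long as we keep repeating a single von Neumann measurement. Once we switch between measurements that do not commute, however, each switch can disturb the state again. In finite dimension the entropy is bounded, so its growth has to stop.

Navascu\'es and P\'erez-Garc\'ia \cite{NPG} showed that in infinite dimension the disturbance may accumulate without limit, an effect they named Heat Vision. In their physical example, a spin-$1/2$ particle in a box with two dichotomic measurements, the energy grows linearly and the entropy diverges. They also found an extreme form of the effect. For $s\geq5$ dichotomic measurements on the $\ell^2$ space of a free product of groups, the purity after $N$ rounds is at most $(1/2+1/\sqrt s)^{2N}$. They regarded these measurements as probably beyond experimental reach. In both examples the measurements are drawn independently at random, and the state is averaged over the outcomes.

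Several related results are known. Alicki \emph{et al.} \cite{alicki} bounded the entropy produced by a measurement interleaved with a finite dimensional unitary dynamics, and linked its linear growth to free independence. Gross and Eisert \cite{gross} built a mixture of Gaussian unitaries that contracts the Hilbert-Schmidt norm and makes second moments grow exponentially. The best possible contraction of a mixture of unitaries is governed by Kesten's spectral radius \cite{kesten,pisier,hastings}; see \cite{jain} for a recent finite dimensional construction. Collins and Youn \cite{collins} bounded output entropies of free group channels through Haagerup's inequality \cite{haagerup}. These contraction and entropy bounds concern channels fixed in advance. It is also known that choosing measurements adaptively can steer a system without any control Hamiltonian \cite{feedback}.

In this work we ask how strong Heat Vision can be, and whether it survives an observer who uses the outcomes to fight it. One physical system turns out to be optimal in both respects. Let us describe it first.

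\vspace{5pt}
\noindent\emph{A particle in the plane}

Take a particle in a two-dimensional isotropic trap, with hamiltonian $H=(|p|^2+|r|^2)/2$ and angular momentum $L=r_1p_2-r_2p_1$ (we set $\hbar=1$). A real $2\times2$ matrix $A$ of unit determinant acts on its wave function through the Gaussian unitary $(T_A\psi)(r)=\psi(A^{-1}r)$. Let $R_\phi$ be the rotation by $\phi$. For integers $s,d\geq2$ and a squeezing parameter $\xi>0$, define
\be
A_x=R_{\pi x/s}\begin{pmatrix}e^{\xi}&0\\0&e^{-\xi}\end{pmatrix},\qquad L_x=T_{A_x}LT_{A_x}^\dagger,\qquad x=1,\dots,s.
\ee
Measurement $x$ is the von Neumann measurement of $\lfloor L_x/2\rfloor$ modulo $d$. To perform it, one undoes a squeezing, reads one digit of the angular momentum, and squeezes again. For odd $d$ one may read $L_x$ modulo $d$ instead, and all results below are unchanged. We call this the \emph{planar system}.

As in \cite{NPG}, the measurements are instantaneous and we leave out the evolution between them. Here nothing is lost if they are spaced by half periods of the trap, because $e^{-i\pi H}$ is proportional to the parity operator, which commutes with all of them.

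Our energy bounds hold for every $\xi>0$. Our entropy and purity bounds require
\be
e^{2\xi}\geq\cot\frac{\pi}{2s}\,\cot\frac{\pi}{2d}.
\label{threshold}
\ee
For $(s,d)=(3,2)$ or $(2,3)$ this reads $e^{2\xi}\geq\sqrt3$, or about $2.4$ dB of squeezing.

\vspace{5pt}
\noindent\emph{Optimal Heat Vision}

Consider any system with $s$ measurements given by projectors $\{F^x_a\}_{a=0}^{d-1}$, some of which may vanish. Choosing one of them uniformly implements the channel
\be
\Omega=\frac1s\sum_x\Pi_x,\qquad \Pi_x(\sigma)=\sum_aF^x_a\sigma F^x_a .
\ee
Assume that $q\equiv(s-1)(d-1)>1$, and put
\be
h=\Big(1-\frac1s-\frac1d\Big)\ln q>0,\qquad \lambda=\frac{(\sqrt{s-1}+\sqrt{d-1})^2}{sd}<1 .
\ee
From now on, $C$ denotes positive constants that depend only on $s$ and $d$, and $S$ is the von Neumann or Shannon entropy. In Appendix \ref{random} we show that, in \emph{every} system, for every state $\sigma$ and all $N\geq1$,
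\be
S(\Omega^N(\sigma))\leq S(\sigma)+hN+\tfrac12\ln N+C,\qquad
\tr[\Omega^N(\sigma)^2]\geq\frac{\lambda^{2N}}{CN^2}\tr\sigma^2 .
\label{limit}
\ee
The planar system, under condition (\ref{threshold}), satisfies for every $\sigma$
\be
S(\Omega^N(\sigma))\geq hN+\tfrac12\ln N-C,\qquad
\tr[\Omega^N(\sigma)^2]\leq\lambda^{2N}\tr\sigma^2 .
\label{attained}
\ee
Whatever pure state it starts from, its entropy thus stays forever within a constant of the largest value that any system can reach. Under an arbitrary strategy that ignores the outcomes, it stays within $3\ln N+C$ of the largest value for that strategy.

The numbers $h$ and $\lambda$ are the classical asymptotic entropy and spectral radius of a random walk on a free product of cyclic groups \cite{woess,gilch}. The main work lies in reaching them in a physical system, uniformly over all initial states.

In particular, three dichotomic measurements give extreme Heat Vision, and so do two measurements with three outcomes. In both cases the entropy grows by $1/6$ of a bit per round. Two dichotomic measurements never suffice, since they turn a pure state into one of rank at most $2N+1$. The energy of the planar system obeys the exact law
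\be
E^{(N)}=\cosh^{2N}(2\xi)\,E^{(0)},
\label{meanenergy}
\ee
which gives a factor $4/3$ per round at $e^{2\xi}=\sqrt3$.

\vspace{5pt}
\noindent\emph{Heat Vision under feedback}

Now hand the choice of measurements to a Maxwell demon who wants to keep the system cold. Repeating the last measurement does nothing, so we count only the rounds in which it changes. A \emph{feedback strategy} is then any rule, possibly random, that selects $x_1$ and then each $x_{k+1}\neq x_k$ from the previous settings and outcomes. We write $\sigma_N$ for the state conditioned on the first $N$ settings and outcomes, and $\bar\sigma_N=\E\,\sigma_N$ for its average.

Such a demon can defeat Heat Vision. The two measurements $\epsilon=\pm$ of \cite{NPG} are measurements of the Pauli matrix $Z$ conjugated by $e^{-i\epsilon krY}$, where $r$ is the position in the box and $Y$ is another Pauli matrix. Add a third measurement, that of $Y$. Independent random strategies still give Heat Vision, since adding a measurement can only shrink the space of fixed points \cite{NPG}. The demon, instead, performs $Y,\epsilon,Y,\epsilon,\dots$ and flips $\epsilon$ whenever $Y$ returns $+1$. Between consecutive $Y$ outcomes $a$ and $a'$, the spatial wave function is multiplied by $e^{i\epsilon kr(a-a')}$, up to a constant. These kicks cancel between any two returns to $+1$. Hence a finite initial energy stays bounded, although all three measurements are used with positive frequency.

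The planar system allows no such escape. Let $d\geq3$ and
\be
h'=\Big(1-\frac2d\Big)\ln(d-1),\qquad\theta=\frac{2\sqrt{d-1}}{d}<1 .
\ee
We prove in Appendix \ref{demon} that, under condition (\ref{threshold}), for every initial state, \emph{every} feedback strategy and all $N\geq2$,
\be
S(\bar\sigma_N)\geq h'N-C\sqrt{N\ln N},\qquad \tr\bar\sigma_N^2\leq CN^8\theta^{2N}.
\label{fb}
\ee
Neither rate can be improved. Indeed, in any system, a demon who simply alternates two measurements obtains
\be
S(\bar\sigma_N)\leq S(\sigma)+h'N+\ln N+C,\qquad\tr\bar\sigma_N^2\geq\frac{\theta^{2N}}{CN^4}\tr\sigma^2 .
\label{alternate}
\ee
So $h'$ is exactly the largest entropy rate that a system can guarantee against feedback. In the planar system, neither the outcomes nor the other $s-2$ measurements help the demon to lower it. For $d=2$ no positive rate can be guaranteed, by the rank bound above.

The heating is also present in each single run. Define
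\be
c=1+2\sinh^2(2\xi)\sin^2\frac\pi s,\qquad \tau=\sqrt{\frac{c-1}{c+1}},\qquad
\gamma=\frac1d\ln(1-\tau^d)-\frac12\ln(1-\tau^2).
\ee
For every $\xi>0$ and every feedback strategy, the mean energy satisfies
\be
\tr(\bar\sigma_NH)\geq e^{-4\xi}c^{N-1}E^{(0)}.
\label{fbenergy}
\ee
If $d\geq3$, then $\gamma>0$ and, for every initial state and every $\kappa<\gamma$,
\be
\lim_{N\to\infty}\tr\big(\sigma_N\,1_{\{|r|\leq e^{\kappa N}\}}\big)=0\quad\mbox{almost surely}
\label{escape}
\ee
(see Appendix \ref{energy}). Thus $\liminf_N N^{-1}\ln\tr(\sigma_NH)\geq2\gamma$ on almost every trajectory. Moreover, $\sigma_N$ leaves every finite dimensional subspace. Its energy therefore diverges for any hamiltonian with finitely many levels below each energy, the class considered in \cite{NPG}.

\vspace{5pt}
\noindent\emph{Conclusion}

We have found the maximal entropy production of uniformly chosen von Neumann measurements, up to an additive constant, and the maximal rate that can be guaranteed against feedback. Both are attained by a particle in a plane. The ingredients are squeezing and a modular measurement of angular momentum, and interferometric sorting of the latter kind has been demonstrated with photons \cite{leach}. We have assumed ideal measurements throughout. We do not know the entropy rates below the threshold (\ref{threshold}), or whether the error term in (\ref{fb}) can be made logarithmic.

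\appendix

\section{Separated measurements}
\label{separated}

In any system, let $V_x=\sum_ae^{2\pi ia/d}F^x_a$. Then $V_x^d=\id$ and
\be
\Pi_x(B)=\frac1d\sum_{j=0}^{d-1}V_x^jBV_x^{-j}.
\label{twirl}
\ee
The $V_x$ define a unitary representation $g\mapsto U_g$ of the free product $G=\Z_d*\dots*\Z_d$ of $s$ factors, which we denote by $\Z^{(x)}$. A \emph{letter} of type $x$ is a nontrivial element of $\Z^{(x)}$. Each $g\in G$ is a unique reduced word, that is, a product of $|g|$ letters with neighbors of different types. The set $G_n$ of words of length $n\geq1$ has $s(d-1)q^{n-1}$ elements, and $G_0=\{e\}$.

The next condition is a form of Klein's ping-pong argument.

\begin{defin}
A system is \emph{separated} if there are mutually orthogonal projectors $Q^1,\dots,Q^s$ such that, with $\bar Q^x=\id-Q^x$,
\be
\sum_{j=0}^{d-1}V_x^j\bar Q^xV_x^{-j}=\id\quad\mbox{for all }x.
\label{tile}
\ee
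\end{defin}

The \emph{regular system}, $U_g\ket{g'}=\ket{gg'}$ on $\ell^2(G)$, is separated: let $Q^x$ project onto the words that begin with a letter of type $x$. For $d=2$ this is the extreme example of \cite{NPG}.

\begin{lemma}
Under condition (\ref{threshold}), the planar system is separated.
\end{lemma}

\begin{proof}
The operator $V_x=\exp(2\pi i\lfloor L_x/2\rfloor/d)$ equals $e^{i\pi L_x/d}$ times a function of the parity $(-1)^L$, and parity commutes with every $T_A$. Hence, on operators that commute with parity, $\Pi_x$ is the average over conjugation by the unitaries
\be
T_{A_xR_{\pi j/d}A_x^{-1}},\qquad j=0,\dots,d-1.
\label{rotations}
\ee
For odd $d$ the same is true with $V_x=e^{2\pi iL_x/d}$, since the angles $2\pi j/d$ run over all multiples of $\pi/d$ modulo $\pi$. This is the only property of $\Pi_x$ that we will use in the planar system.

Let $D$ be the double cone of points whose angle with the first axis is less than $\pi/2-\pi/2d$, and let $Q^x$ be multiplication by the indicator function of $A_xD$. The complement of $D$ is a double cone of opening $\pi/d$. Its rotations by $\pi j/d$ tile the plane up to a null set, which gives (\ref{tile}). The cone $A_xD$ has its axis at angle $\pi x/s$, and its half-opening $\phi$ satisfies $\tan\phi=e^{-2\xi}\cot(\pi/2d)\leq\tan(\pi/2s)$. These cones are therefore disjoint.
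\end{proof}

The following is Haagerup's inequality \cite{haagerup}. We adapt the usual proof so that it applies to any separated system.

\begin{lemma}
\label{haag}
In a separated system, $\|\sum_{g\in G_n}f(g)U_g\|\leq\sqrt{sd}\,(n+1)\|f\|_2$ for all $f:G_n\to\mathbb C$.
\end{lemma}

\begin{proof}
Put $Q_e=\id$, and $Q_g=U_g\bar Q^xU_g^\dagger$ if $g$ ends with a letter of type $x$. By (\ref{tile}), the $Q_t$ with $t$ a letter of type $x$ are mutually orthogonal and add up to $Q^x$. Since $Q^y\leq\bar Q^x$ for $y\neq x$, we have
\be
U_gQ^yU_g^\dagger\leq Q_g\quad\mbox{whenever $g$ does not end with type }y.
\label{nest}
\ee
For reduced words $gt$, the projectors $Q_{gt}=U_gQ_tU_g^\dagger$ are thus mutually orthogonal subprojectors of $Q_g$. By induction, the $Q_g$ with $g\in G_n$ are mutually orthogonal. Note also that
\be
U_gQ_{g^{-1}}U_g^\dagger=\bar Q^x\quad\mbox{if $g$ begins with type }x.
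\label{flip}
\ee

Given $g\in G_n$ and $0\leq k<n$, write $g=utw$ in reduced form, with $t$ a letter of type $x$ and $|w|=k$. Define the projector $\Delta_k(g)=Q_{w^{-1}}-Q_{(tw)^{-1}}$. These telescope: $\sum_{k<n}\Delta_k(g)+Q_{g^{-1}}=\id$. By (\ref{flip}), $U_{tw}\Delta_k(g)U_{tw}^\dagger\leq Q^x$, and then (\ref{nest}) gives $U_g\Delta_k(g)U_g^\dagger\leq Q_u$. Hence
\be
U_g\Delta_k(g)=Q_u\,U_g\Delta_k(g)\,Q_{w^{-1}}.
\ee
So $\sum_gf(g)U_g\Delta_k(g)$ is a block matrix, with rows indexed by $u$ and columns by $w$. Its $(u,w)$ block has norm at most $\sum_t|f(utw)|\leq\sqrt{sd}\,(\sum_t|f(utw)|^2)^{1/2}$. The norm of a block matrix is at most the $\ell^2$ norm of the norms of its blocks, here $\sqrt{sd}\,\|f\|_2$.

Finally, $\|\sum_gf(g)U_gQ_{g^{-1}}\psi\|\leq\sum_g|f(g)|\,\|Q_{g^{-1}}\psi\|\leq\|f\|_2\|\psi\|$. Adding the $n+1$ contributions proves the claim.
\end{proof}

\section{Derivation of Equations (\ref{limit}) and (\ref{attained})}
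\label{random}

By (\ref{twirl}), $N$ rounds of a strategy that ignores the outcomes implement a channel
\be
\Phi_\mu(\sigma)=\sum_g\mu(g)U_g\sigma U_g^\dagger .
\ee
The distribution $\mu$ is supported on words of length at most $N$ and does not depend on the system. In any system,
\be
S(\Phi_\mu(\sigma))\leq S(\sigma)+S(\mu),\qquad\tr[\Phi_\mu(\sigma)^2]\geq\sum_g\mu(g)^2\,\tr\sigma^2 .
\label{trivial}
\ee
The first inequality is the usual bound for a mixture. The second follows by dropping the nonnegative cross terms.

\begin{lemma}
\label{deficit}
In a separated system, $S(\Phi_\mu(\sigma))\geq S(\mu)-\ln[sd(2N+1)^3]$ for every state $\sigma$. If $q>1$ and $\mu(g)$ depends only on $|g|$, then $S(\Phi_\mu(\sigma))\geq S(\mu)-C$.
\end{lemma}

\begin{proof}
By concavity we may take $\sigma=\proj\psi$. Put $\varphi(k)=\bra\psi U_k\ket\psi$ and $f=\sqrt\mu$. The output has the same nonzero spectrum as the Gram matrix $M_{g,g'}=f(g)f(g')\varphi(g^{-1}g')$, indexed by the support of $\mu$. The diagonal of $M$ is $\mu$, so $S(\mu)-S(M)$ is the relative entropy of $M$ with respect to $\mu$. The relative entropy of two density matrices is at most their sandwiched R\'enyi divergence of order two \cite{renyi}. Therefore
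\be
S(\mu)-S(M)\leq\ln\tr\big[(\mu^{-1/4}M\mu^{-1/4})^2\big]=\ln\sum_k|\varphi(k)|^2J(k),\qquad J(k)\equiv\sum_gf(g)f(gk).
\ee
Lemma \ref{haag}, applied to the complex conjugate of $\varphi$, gives $\sum_{k\in G_n}|\varphi(k)|^2\leq sd(n+1)^2$. Since $J\leq1$, and $J(k)=0$ for $|k|>2N$, the first claim follows.

For the second, join $g$ to $tg$ for every letter $t$. The resulting graph is a tree of cliques, in which each vertex belongs to $s$ cliques of size $d$. Its distance is $|g'g^{-1}|$, and its automorphisms act transitively on the pairs of vertices at a given distance. The two factors in $J(k)$ depend only on the distances from $g$ to $e$ and to $k^{-1}$. Hence $J(k)$ depends only on $n=|k|$. Since $f(g)=f(g^{-1})$, we have $J(k)=\bra fU_k\ket f$ in the regular system. Averaging over $G_n$ and using Lemma \ref{haag} there,
\be
J(k)=\frac1{|G_n|}\bra f\sum_{k'\in G_n}U_{k'}\ket f\leq\frac{\sqrt{sd}\,(n+1)}{|G_n|^{1/2}} .
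\ee
Thus $\sum_k|\varphi(k)|^2J(k)\leq(sd)^{3/2}\sum_{n\geq0}(n+1)^3|G_n|^{-1/2}$, which is finite for $q>1$.
\end{proof}

Together with (\ref{trivial}), the first claim proves the statement in the main text about arbitrary strategies that ignore the outcomes.

\begin{theo}
Let $q>1$. Every system satisfies (\ref{limit}), and every separated system satisfies (\ref{attained}).
\end{theo}

\begin{proof}
We have $\Omega^N=\Phi_{\mu_N}$, where $\mu_N$ is the law of the $N$th position $g_N$ of a lazy simple random walk on the graph above, started at $e$. So $\mu_N(g)$ depends only on $|g|$. Away from $0$, the length $|g_N|$ goes up, goes down or stays with probabilities
\be
p_+=\frac q{sd},\qquad p_-=\frac1{sd},\qquad p_0=\frac{s+d-2}{sd}.
\ee
From $0$ it goes up with probability $(d-1)/d$. Note that $p_+-p_-=1-1/s-1/d>0$ and $p_0+2\sqrt{p_+p_-}=\lambda$.

We start with the entropy. The drift is positive, so the expected number of visits to $0$ is finite. We can therefore write $|g_N|=Y_N+Z_N$, where $Y_N$ is a sum of $N$ independent steps with probabilities $p_\pm,p_0$, and $Z_N$ is an integer with $\E|Z_N|\leq C$. Then $S(Z_N)\leq C$. Also $S(Y_N)=\frac12\ln N+O(1)$, because $Y_N$ has variance $O(N)$ and point probabilities $O(N^{-1/2})$. Hence
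\be
S(\mu_N)=S(|g_N|)+\E\ln\big|G_{|g_N|}\big|=\tfrac12\ln N+hN+O(1).
\ee
Both entropy bounds now follow from (\ref{trivial}) and Lemma \ref{deficit}.

Next, $\sum_g\mu_N(g)^2=\mu_{2N}(e)$. Keep only the paths whose length goes up at the first step and first returns to $0$ at the last. With $m=2N-2$, and using that the Catalan numbers satisfy $c_j\geq4^j/(m+1)^2$ for $2j\leq m$,
\be
\mu_{2N}(e)\geq\frac{d-1}d\,p_-\sum_j\binom m{2j}c_j(p_+p_-)^jp_0^{m-2j}\geq\frac{d-1}d\,p_-\frac{\lambda^m}{2(m+1)^2}.
\ee
By (\ref{trivial}), this completes the proof of (\ref{limit}).

It remains to bound $\Omega$ on Hilbert-Schmidt operators, where each $\Pi_x$ is an orthogonal projector. By (\ref{tile}), $\Pi_x(\bar Q^x\Pi_x(B))=\Pi_x(B)/d$. So the maps $B\mapsto\Pi_x(\bar Q^xB)$ and $B\mapsto\Pi_x(Q^xB)$ have squared norms at most $1/d$ and $(d-1)/d$. Let $\|B\|_2=1$ and $w_x=\|Q^xB\|_2^2$, so that $\sum_xw_x\leq1$. Then
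\be
\langle B,\Omega(B)\rangle=\frac1s\sum_x\|\Pi_x(B)\|_2^2\leq\frac1s\sum_x\frac{\big(\sqrt{1-w_x}+\sqrt{(d-1)w_x}\big)^2}{d}.
\ee
The summand is concave in $w_x$ and nondecreasing on $[0,1/2]$. The right-hand side is therefore at most its value at $w_x=1/s$, which is $\lambda$. As $\Omega$ is a positive operator on this space, its norm is at most $\lambda$.
\end{proof}

\section{Entropy under feedback}
\label{demon}

All our bounds on the demon rest on one observation.

\begin{lemma}
\label{super}
Let $B^{(k)}_x$ be bounded positive operators with $\Pi_x(B^{(k)}_x)=B^{(k)}_x$ and $\Pi_x(B^{(k+1)}_y)\leq B^{(k)}_x$ for all $y\neq x$. Under any feedback strategy, $m_k=\tr(\sigma_kB^{(k)}_{x_k})$ is a supermartingale, and $\E\,m_1=\E\tr(\sigma B^{(1)}_{x_1})$.
\end{lemma}

\begin{proof}
Condition on the first $k$ rounds, with $x_k=x$, and on the choice $x_{k+1}=y$. Since $\sigma_k=\Pi_x(\sigma_k)$, the mean of $m_{k+1}$ is
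\be
\tr[\Pi_y(\sigma_k)B_y^{(k+1)}]=\tr[\sigma_kB_y^{(k+1)}]=\tr[\sigma_k\Pi_x(B_y^{(k+1)})]\leq m_k .
\label{step}
\ee
The first equality, applied to $\sigma$, gives $\E\,m_1$.
\end{proof}

Put $b=d-1$ and, for $0<\beta<1$,
\be
\theta_\beta=\frac{b^\beta+b^{1-\beta}}d=\theta_{1-\beta}.
\ee

\begin{lemma}
\label{regular}
Run any feedback strategy for $N$ rounds in the regular system, starting from $\ket e$, and let $\Gamma$ be the averaged final state. Let $P_n$ project onto $\ell^2(G_n)$, and put $\Gamma_n=P_n\Gamma P_n$. For $0<\beta<1$ and $\alpha=1/(1-\beta)$, the Schatten norm of $\Gamma_n$ satisfies $\|\Gamma_n\|_\alpha\leq d\,\theta_\beta^{N-1}$.
\end{lemma}

\begin{proof}
Let $\ell_x(g)$ be the length of the shortest word $g_0$ in the coset $\Z^{(x)}g$, so that $|g|-1\leq\ell_x(g)\leq|g|$. Let $y\neq x$. Then $\ell_y(g_0)\geq\ell_x(g)-1$. The other $b$ elements of the coset begin with type $x$, so they have $\ell_y=\ell_x(g)+1$. Consequently
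\be
\frac1d\sum_{u\in\Z^{(x)}g}b^{-\beta\ell_y(u)}\leq\theta_\beta\,b^{-\beta\ell_x(g)}.
\label{coset}
\ee
For a finitely supported unit vector $\chi$, define
\be
B_x=\sum_gb^{-\beta\ell_x(g)}U_g\proj\chi U_g^\dagger ,
\ee
which is bounded because $\chi$ has finite support. By (\ref{twirl}) and (\ref{coset}), $\Pi_x(B_x)=B_x$ and $\Pi_x(B_y)\leq\theta_\beta B_x$. Lemma \ref{super}, with $B_x^{(k)}=\theta_\beta^{-k}B_x$, shows that
\be
\tr(\Gamma A)\leq\theta_\beta^{N-1}\max_x\bra eB_x\ket e
\ee
for any operator $A$ such that $A\leq B_x$ for all $x$. We use this twice.

First take $\chi=\ket e$ and $A=b^{-\beta n}P_n$. Here $\bra eB_x\ket e=1$, and so $\tr\Gamma_n\leq\theta_\beta^{N-1}b^{\beta n}$.

Next take any $\chi$ supported on $G_n$ and $A=\proj\chi$. Here $\bra eB_x\ket e=\sum_gb^{-\beta\ell_x(g)}|\chi(g^{-1})|^2\leq b^{-\beta(n-1)}$. Replacing $\beta$ by $1-\beta$, we get $\|\Gamma_n\|\leq\theta_\beta^{N-1}b^{-(1-\beta)(n-1)}$.

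Since $(\alpha-1)(1-\beta)=\beta$, the dependence on $n$ cancels in the product:
\be
\tr\Gamma_n^\alpha\leq\|\Gamma_n\|^{\alpha-1}\tr\Gamma_n\leq b^\beta\theta_\beta^{\alpha(N-1)}.
\ee
The claim follows from $b^{\beta/\alpha}\leq d$.
\end{proof}

\begin{theo}
Let $d\geq3$. Every separated system satisfies (\ref{fb}) for all initial states and all feedback strategies. Every system satisfies (\ref{alternate}) under the strategy $1,2,1,2,\dots$
\end{theo}

\begin{proof}
We will show that, in a separated system and for $\alpha,\beta$ as above,
\be
\|\bar\sigma_N\|_\alpha\leq sd^2(N+1)^4\,\theta_\beta^{N-1}.
\label{schatten}
\ee
By convexity, it is enough to treat a pure state $\psi$ and a deterministic strategy. Each outcome string $\vec a$ then has a Kraus operator $K_{\vec a}=F^{x_N}_{a_N}\cdots F^{x_1}_{a_1}$. Substituting $F^x_a=\frac1d\sum_je^{-2\pi iaj/d}V_x^j$, we obtain
\be
K_{\vec a}=\sum_{|g|\leq N}k_{\vec a}(g)U_g ,
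\ee
with coefficients that do not depend on the system. In the regular system $K_{\vec a}\ket e=\ket{k_{\vec a}}$, so $\Gamma=\sum_{\vec a}\proj{k_{\vec a}}$. Define $W\ket g=U_g\ket\psi$ for $|g|\leq N$. Then $\bar\sigma_N=W\Gamma W^\dagger$, and Lemma \ref{haag} gives $\|WP_n\|\leq\sqrt{sd}\,(n+1)$. Therefore
\be
\|\bar\sigma_N\|_\alpha^{1/2}=\|W\Gamma^{1/2}\|_{2\alpha}\leq\sum_{n=0}^N\|WP_n\|\,\|\Gamma_n\|_\alpha^{1/2},
\ee
and (\ref{schatten}) follows from Lemma \ref{regular}.

Taking $\beta=1/2$ gives the purity bound, since $\theta_{1/2}=\theta$. For the entropy, note that $\theta_\beta=\E\,b^{-\beta Z}$, where $Z=1$ with probability $b/d$ and $Z=-1$ otherwise. Hoeffding's lemma states that $\ln\E\,e^{-\beta Y}\leq-\beta\,\E Y+\beta^2l^2/2$ whenever $|Y|\leq l$. Thus $\ln\theta_\beta\leq-\beta h'+\beta^2(\ln b)^2/2$. The von Neumann entropy is at least the R\'enyi entropy of order $\alpha$, so
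\be
S(\bar\sigma_N)\geq-\frac1\beta\ln\|\bar\sigma_N\|_\alpha\geq(N-1)\Big(h'-\frac{\beta(\ln b)^2}2\Big)-\frac{\ln[sd^2(N+1)^4]}\beta .
\ee
The choice $\beta=\sqrt{(\ln N)/N}$ completes the proof of (\ref{fb}).

The alternating strategy implements $\Phi_\nu$, where $\nu$ is the law of $g_N=t_N\cdots t_1$ and the $t_k$ are independent and uniform in $\Z^{(x_k)}$. Let $X_k=\ell_{x_k}(g_k)$. This Markov chain starts at $X_1=0$. It goes up with probability $b/d$, and otherwise moves from $n$ to $\max(n-1,0)$. Its drift is positive, so $\E X_N\leq(1-2/d)N+C$. Given $X_N=n$, there are at most $db^n$ possible words $g_N$. Hence
\be
S(\nu)\leq\ln N+\ln d+\E X_N\ln b\leq h'N+\ln N+C.
\ee
Counting Dyck paths with $j=\lfloor(N-1)/2\rfloor$ upward steps gives $\Pr(X_N=0)\geq c_j(b/d^2)^j/d\geq\theta^N/(CN^2)$. This event contains only $d$ words, so $\sum_g\nu(g)^2\geq\Pr(X_N=0)^2/d$. Equation (\ref{alternate}) now follows from (\ref{trivial}).
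\end{proof}

\section{Energy growth}
\label{energy}

\begin{theo}
For every $\xi>0$, the planar system satisfies (\ref{meanenergy}) under the uniformly random strategy, and (\ref{fbenergy}) under every feedback strategy. If $d\geq3$, then $\gamma>0$ and (\ref{escape}) holds for every feedback strategy, every initial state and every $\kappa<\gamma$.
\end{theo}

\begin{proof}
Operator relations involving hamiltonians are meant as relations between quadratic forms on the common form domain. For a matrix $A$ of unit determinant, let
\be
H_A=T_AHT_A^\dagger=\tfrac12\big(|A^Tp|^2+|A^{-1}r|^2\big),
\ee
and write $H_x=H_{A_x}$. For $m\geq2$, averaging a symmetric $2\times2$ matrix over the rotations by $\pi j/m$ removes its traceless part. Also $\tr(AA^T)^{-1}=\tr AA^T$. Hence the average of $H_{R_{\pi j/m}A}$ over $j=0,\dots,m-1$ is $\frac12\tr(AA^T)H$. With (\ref{rotations}), this yields
\be
\Pi_x(H)=\cosh(2\xi)H_x,\qquad\frac1s\sum_xH_x=\cosh(2\xi)H,\qquad\Pi_x(H_y)=c_{xy}H_x ,
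\ee
where
\be
c_{xy}=\tfrac12\|A_x^{-1}A_y\|_2^2=1+2\sinh^2(2\xi)\sin^2\frac{\pi(x-y)}s .
\ee
The first two identities give $\Omega(H)=\cosh^2(2\xi)H$, which proves (\ref{meanenergy}). As $c_{xy}\geq c$ for $y\neq x$, the equalities in (\ref{step}) give $\E\tr(\sigma_NH_{x_N})\geq c^{N-1}\E\tr(\sigma H_{x_1})$. Now (\ref{fbenergy}) follows from $e^{-2\xi}H\leq H_x\leq e^{2\xi}H$.

For (\ref{escape}) we use a negative power of the norm as a Lyapunov function, as is done for random matrix products in \cite{eskin}, together with a discrete version of Herman's average over rotations \cite{herman}. Put $|r|_x=|A_x^{-1}r|$, let $\phi$ be the polar angle of $A_x^{-1}r$, and take $y\neq x$. A positive quadratic form of determinant one and trace $2c_{xy}$ can be written on the unit circle as
\be
\frac{|r|_y^2}{|r|_x^2}=\frac{|1-te^{i(2\phi-\phi_0)}|^2}{1-t^2},\qquad t=\sqrt{\frac{c_{xy}-1}{c_{xy}+1}}\geq\tau ,
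\ee
for some $\phi_0$. The points $r^{(j)}=A_xR_{\pi j/d}A_x^{-1}r$ have $|r^{(j)}|_x=|r|_x$, and their values of $2\phi$ are spaced by $2\pi/d$. Since $\prod_j|1-ze^{2\pi ij/d}|=|1-z^d|\geq1-|z|^d$,
\be
\frac1d\sum_j\ln\frac{|r^{(j)}|_y}{|r|_x}\geq\frac1d\ln(1-t^d)-\frac12\ln(1-t^2).
\ee
The right-hand side vanishes at $t=0$. Its derivative, $t/(1-t^2)-t^{d-1}/(1-t^d)$, is positive on $(0,1)$ when $d\geq3$. It is therefore at least $\gamma$, and $\gamma>0$.

Each logarithm on the left lies in $[-2\xi,2\xi]$. By Hoeffding's lemma, for $\beta>0$,
\be
\frac1d\sum_j|r^{(j)}|_y^{-\beta}\leq\eta\,|r|_x^{-\beta},\qquad\eta=e^{-\beta\gamma+2\beta^2\xi^2}.
\ee
Given $\kappa<\gamma$, fix $\beta$ so small that $\eta e^{\beta\kappa}<1$. For $\delta>0$, consider the multiplication operators
\be
B_x^{(k)}=\min\{1,\ \delta\eta^{-k}|r|_x^{-\beta}\}.
\ee
The function $\min\{1,\cdot\}$ is concave and nondecreasing, so by (\ref{rotations}) these operators satisfy the hypotheses of Lemma \ref{super}. On the disc $|r|\leq e^{\kappa N}$ we have $|r|_x\leq e^{\xi+\kappa N}$. Hence $B_x^{(N)}=1$ on that disc for all $x$, once $N$ is large enough. For any $\varepsilon>0$, the maximal inequality for nonnegative supermartingales then gives
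\be
\Pr\Big[\limsup_N\tr\big(\sigma_N1_{\{|r|\leq e^{\kappa N}\}}\big)>\varepsilon\Big]\leq\Pr\Big[\sup_km_k>\varepsilon\Big]\leq\frac1\varepsilon\max_x\tr(\sigma B_x^{(1)}).
\ee
The left-hand side does not depend on $\delta$. The right-hand side tends to $0$ as $\delta\to0$, by dominated convergence. This proves (\ref{escape}).
\end{proof}

\end{document}
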